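\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator\Ai{Ai}
\DeclareMathOperator\Bi{Bi}
\DeclareMathOperator\im{Im}
\DeclareMathOperator\re{Re}
\DeclareMathOperator\arccosh{arccosh}
\def\hP{\widehat P}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cJ{\mathcal J}
\def\cK{\mathcal K}
\def\cL{\mathcal L}
\def\cO{\mathcal O}
\def\ep{\varepsilon}

\begin{document}

\title{Plancherel--Rotach expansions and weight functions for indeterminate moment problems with power-like recurrence coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dai, Ismail and Wang obtained Plancherel--Rotach expansions for four families of polynomials from indeterminate moment problems, and conjectured that the natural normalizing factor is the square root of a weight function. We prove the Airy-type expansion to all orders for general recurrence coefficients with power-like expansions, and we decide the conjecture in this class. It holds for some weight function unless the origin is a transition point of Bessel order $\alpha>1/2$. In that case it fails for every weight function, by an amount which we determine exactly. In particular, it holds for the Berg--Letessier--Valent polynomials and the Conrad--Flajolet polynomials I, and fails for the Conrad--Flajolet polynomials II.
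\end{abstract}

\section{Introduction}

One speaks of Plancherel--Rotach asymptotics when the variable of an orthogonal polynomial grows with the degree at the rate of the largest zero. In the Hermite and Laguerre cases, the orthonormal polynomial multiplied by the square root of the weight is approximated by an Airy function. An indeterminate moment problem has infinitely many weight functions, and it is not clear which of them, if any, should appear in such a formula.

Let $\hP_{-1}=0$, $\hP_0=1$ and
\begin{equation}\label{rec}
x\hP_n(x)=a_{n+1}\hP_{n+1}(x)+b_n\hP_n(x)+a_n\hP_{n-1}(x),\qquad a_n>0,\quad b_n\in\mathbb R .
\end{equation}
By a \emph{weight} we mean a probability density on $\mathbb R$ for which the $\hP_n$ are orthonormal. Dai, Ismail and Wang \cite{DIW} studied four examples. The Chen--Ismail polynomials \cite{CI} have $a_n^2=4n^2(4n^2-1)$ and $b_n=0$. The other three come from birth and death processes, with $a_n^2=\lambda_{n-1}\mu_n$, $b_n=\lambda_n+\mu_n$ and
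\begin{align}
\lambda_n&=(4n+1)(4n+2)^2(4n+3), & \mu_n&=(4n-1)(4n)^2(4n+1),\label{BLV}\\
\lambda_n&=(3n+\mathsf c+1)(3n+\mathsf c+2)^2, & \mu_n&=(3n+\mathsf c)^2(3n+\mathsf c+1),\label{CF1}\\
\lambda_n&=(3n+\mathsf c+1)^2(3n+\mathsf c+2), & \mu_n&=(3n+\mathsf c-1)(3n+\mathsf c)^2,\label{CF2}
\end{align}
where $\mathsf c>0$. These are the Berg--Letessier--Valent polynomials and the Conrad--Flajolet polynomials I and II. Each family has an Airy-type expansion with an explicit prefactor. For the Chen--Ismail polynomials the prefactor is $w^{-1/2}$ for a known weight $w$, and \cite[Remarks 3.3, 4.3, 5.2]{DIW} predict the same for at least one weight of each of the other families. More generally, \cite[Conjecture 6.1]{DIW} predicts that if $-\log w(x)$ grows like $x^m$, then the large transition point $t_n$ is $O(n^{1/m})$ and
\begin{equation}\label{conj}
w(x)^{1/2}\hP_n(x)=n^{\frac16-\frac1{2m}}\bigl(\hat c(\sigma)+o(1)\bigr),\qquad x=t_n(1+\sigma n^{-2/3}),
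\end{equation}
uniformly for bounded $\sigma$. The ratios of the weights found in \cite{CI} oscillate, so the real question is whether \eqref{conj} holds, with a nontrivial $\hat c$, for \emph{some} weight.

Earlier work starts either from the weight or from the recurrence. When a Freud-type weight is given, the Riemann--Hilbert method applies \cite{KM,LDLW}. When only the recurrence is given, Wang and Wong \cite{WW} construct two Airy-type solutions to all orders (see also \cite{FK}), and Cao and Li \cite{CL} treat a transition point at the origin. These results leave open which combination of the solutions is the polynomial. Leading terms for the polynomials were obtained by Van Assche and Geronimo \cite{VG}, Geronimo \cite{Ger}, and Aptekarev and Tulyakov \cite{AT}. For indeterminate problems, fixed $x$ is treated by Yafaev \cite{Yaf}, and Nevanlinna matrices for cubic rates are computed in \cite{GLRV}. To our knowledge, none of these works decides whether the prefactor comes from a weight.

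We assume throughout that, for some $a,p>0$,
\begin{equation}\label{hyp}
a_n\sim an^p\Bigl(1+\frac{a'}n+\frac{a''}{n^2}+\cdots\Bigr),\qquad
b_n\sim n^p\Bigl(b+\frac{b'}n+\frac{b''}{n^2}+\cdots\Bigr).
\end{equation}
Put $\tau=\frac12+a'/p$ and $\nu=n+\tau$. There are $d_n>0$ with $d_nd_{n-1}=a_n$ such that $d_n^2/(a\nu^p)=1+O(\nu^{-2})$ has a complete expansion in $1/\nu$. Indeed, one solves for $\log d_n$ formally and removes the rapidly decreasing remainder by an alternating tail sum. Then $u_n=d_n\hP_n$ satisfies the standard form
\begin{equation}\label{std}
u_{n+1}+u_{n-1}=(A_nx-B_n)u_n,\qquad A_n=\frac1{d_n^{2}},\qquad
B_n=\frac{b_n}{d_n^2}\sim2\Bigl(\beta+\frac{\beta_1}\nu+\frac{\beta_2}{\nu^2}+\cdots\Bigr).
\end{equation}
Replacing $x$ by $-x$ if necessary, we take $\beta>-1$. The Birkhoff--Adams asymptotics \cite{WL} at $x=0$ show that the moment problem is indeterminate exactly in the following cases; see Pruckner \cite{Pru} for this classification.
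\begin{itemize}
\item[I.] $|\beta|<1$ and $p>1$.
\item[II.] $\beta=1$, $\beta_1<0$ and $p>3/2$.
\item[III.] $\beta=1$, $\beta_1=0$, $p>2$ and $\alpha^2:=(1+8\beta_2)/(p-2)^2<1$.
\end{itemize}
In Case III the \emph{Bessel order} $\alpha$ lies in $[0,1)$ or is purely imaginary. It equals $\frac12$, $\frac13$, $\frac23$ for \eqref{BLV}, \eqref{CF1}, \eqref{CF2}, respectively.

We prove an Airy-type expansion of $W^{1/2}\hP_n$ to all orders, with a function $W$ whose behavior at infinity is explicit (Theorem \ref{thm-airy}). Whether $W$ can be replaced by a weight depends on the sign of $\cos\pi\alpha$.
\begin{itemize}
\item In Cases I and II, and in Case III with $\alpha^2<1/4$, the full expansion holds with a weight in place of $W$ (Theorem \ref{thm-all}).
\item If $\alpha=1/2$, some weight satisfies $w\sim W$. Only in this case can such a weight be supported on a half-line (Theorem \ref{thm-conj}).
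\item If $1/2<\alpha<1$, every weight satisfies $\liminf w/W\le1+\cos\pi\alpha<1$, and this bound is sharp. No weight satisfies \eqref{conj} (Theorems \ref{thm-profile} and \ref{thm-conj}).
\end{itemize}

Our weights are produced by the following part of Nevanlinna's theorem \cite{Akh}, in which $\widehat Q_n$ are the polynomials of the second kind.

\begin{thm}\label{nev}
Let the moment problem be indeterminate, and put
\[
\mathsf B(z)=-1+z\sum_{n\ge0}\widehat Q_n(0)\hP_n(z),\qquad \mathsf D(z)=z\sum_{n\ge0}\hP_n(0)\hP_n(z).
\]
There are real entire functions $\mathsf A,\mathsf C$ with $\mathsf{AD}-\mathsf{BC}=1$ such that, for every analytic self-map $\varphi$ of the upper half plane, $-(\mathsf A\varphi-\mathsf C)/(\mathsf B\varphi-\mathsf D)=\int (t-z)^{-1}d\mu(t)$ for a solution $\mu$ of the moment problem.
\end{thm}

Section 2 contains the Airy-type expansion. In Section 3 we follow the solutions from the transition point to $n=\infty$, which in Case III gives a uniform Bessel-type formula. In Section 4 we construct the weights and find the obstruction to their existence. Section 5 returns to the conjecture and to the four families. We write $\{f,g\}_n=f_ng_{n+1}-f_{n+1}g_n$, and omit $n$ when this is constant. The symbol $O(h^\infty)$ means $O(h^K)$ for every $K$.

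\section{Airy-type expansion}

In this section $p>0$ and $-1<\beta\le1$; indeterminacy is not needed.

\subsection{Difference equation method}

Extend $A_n$ and $B_n$ to smooth functions of $\nu$ whose expansions may be differentiated termwise, and put
\[
c=\tfrac12(Ax-B),\qquad h=(2a/x)^{1/p},\qquad s=h\nu .
\]
Then $c\sim c_0(s)+hc_1(s)+\cdots$, with $c_0=s^{-p}-\beta$ and $c_1=-\beta_1/s$. The transition point is $s_0=(1+\beta)^{-1/p}$. Define $\zeta(s)$ by
\[
\tfrac23\zeta^{3/2}=\int_s^{s_0}\arccosh c_0\quad(s\le s_0),\qquad
\tfrac23(-\zeta)^{3/2}=\int_{s_0}^s\arccos c_0\quad(s\ge s_0).
\]
The functions $\zeta$ and $\varrho=(\zeta/(c_0^2-1))^{1/4}$ are smooth on $(0,\infty)$, with $\zeta'<0$ and $\varrho>0$. For smooth $f$, the equation $\zeta\,dg/d\zeta+g/2=f$ has the smooth solution $g=\int_0^1f(t\zeta)t^{-1/2}dt$. In particular there is a smooth $\Phi$ with $\zeta\Phi'+\zeta'\Phi/2=-c_1\varrho^2$. Finally, let $E=\exp\bigl(\frac2{3h}\max(\zeta,0)^{3/2}\bigr)$.

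The next result is essentially the formal part of \cite{WW}. We include a proof because we need the normalization \eqref{caso}.

\begin{prop}\label{prop-formal}
There are smooth real functions $\tilde A\sim\sum\tilde A_j(s)h^j$ and $\tilde B\sim\sum\tilde B_j(s)h^j$, with
\[
\tilde A_0=\varrho\cosh(\sqrt\zeta\,\Phi),\qquad \tilde B_0=\varrho\,\zeta^{-1/2}\sinh(\sqrt\zeta\,\Phi),
\]
for which the following holds, locally uniformly in $s>0$. Let
\[
\cA=h^{-1/6}\tilde A\Ai(h^{-2/3}\zeta)+h^{1/6}\tilde B\Ai'(h^{-2/3}\zeta),
\]
and define $\cB$ in the same way with $\Bi$. Then $\cA$ and $\cB$ satisfy \eqref{std} up to $O(h^\infty)E^{-1}$ and $O(h^\infty)E$, respectively, and
\begin{equation}\label{caso}
\{\cB,\cA\}_n=1/\pi+O(h^\infty).
\end{equation}
\end{prop}

\begin{proof}
Consider the algebra of expressions $g=g_1+\xi g_2$, where $g_1,g_2$ are smooth functions of $s$ and $\xi^2=\zeta$. For a solution $Y$ of Airy's equation put $[g]=g_1Y(h^{-2/3}\zeta)+h^{1/3}g_2Y'(h^{-2/3}\zeta)$. Then
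\[
h\frac d{ds}[g]=[(\phi+hD)g],\qquad \phi=\zeta'\xi,\qquad Dg=g_1'+\xi g_2'.
\]
Hence $[g](s\pm h)=[T_\pm g](s)$ with $T_\pm=e^{\pm(\phi+hD)}$. Here $T_\pm g$ is smooth in $(s,h)$ up to $h=0$, since it is obtained by integrating a smooth linear system over unit time. By Duhamel's formula, $T_++T_-\sim2\cosh\phi+hT_1+h^2T_2+\cdots$, where
\[
T_1=\int_0^1\bigl(e^{(1-t)\phi}De^{t\phi}-e^{-(1-t)\phi}De^{-t\phi}\bigr)dt .
\]
The definition of $\zeta$ gives $\cosh\phi=c_0$ and $\sinh\phi=-\xi\varrho^{-2}$.

Let $\partial$ be differentiation in $s$, with $\partial\xi=\zeta'/(2\xi)$, and let $\iota$ change the sign of $\xi$. Then $D=\partial-\frac{\zeta'}{4\zeta}(1-\iota)$ for $s\ne s_0$. The terms with $\iota$ cancel in the integral, so
\[
T_1=2\sinh\phi\,\Bigl(\partial-\frac{\zeta'}{4\zeta}\Bigr)+(\partial\phi)\cosh\phi,\qquad
(T_1-2c_1)(\varrho e^{\xi\Phi}g)=-2\varrho^{-1}e^{\xi\Phi}\,\xi\partial g .
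\]
The operator $\xi\partial g=\zeta g_2'+\frac12\zeta'g_2+\xi g_1'$ is surjective. Therefore $(T_++T_--2c)g=0$ can be solved order by order in $h$, starting from $\varrho e^{\xi\Phi}$. We take for $\tilde A+\xi\tilde B$ a Borel sum of this series.

The quantity $\pi\{\cB,\cA\}$ is the determinant of the components of $T_+g$ and $g$. It is smooth in $(s,h)$, and at $h=0$ it equals $-(\tilde A_0^2-\zeta\tilde B_0^2)\xi^{-1}\sinh\phi=1$. It changes by $O(h^\infty)$ under $s\mapsto s+h$, so by induction its Taylor coefficients in $h$ are constants. Multiplying $g$ by a suitable series $1+O(h)$ with constant coefficients gives \eqref{caso}.
\end{proof}

\begin{prop}\label{prop-C}
On each compact interval of $s>0$ we have $u_n(x)=C(x)[\cA_n+O(h^\infty)E^{-1}]$, where $C(x)>0$ does not depend on $n$.
\end{prop}

\begin{proof}
Let the interval lie in $[2\delta,1/\delta]$, with $\delta$ small. For $\delta\le s\le1/\delta$ write
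\[
(u_n,u_{n+1})=C_n(\cA_n,\cA_{n+1})+C_n'(\cB_n,\cB_{n+1}),\qquad N_n=|C_n|+E^2|C_n'|.
\]
By Proposition \ref{prop-formal}, one step changes $C_n$ by $O(h^\infty)N_n$ and $C_n'$ by $O(h^\infty)E^{-2}N_n$. Since $E$ is nonincreasing, $N_n\le2N_{n_0}$, where $n_0$ is the first index. For $s\ge2\delta$ the ratio $E_n/E_{n_0}$ is exponentially small, so $|C_n-C_{n_0}|+E^2|C_n'|=O(h^\infty)N_{n_0}$.

It remains to show that $N_{n_0}=O(C_{n_0})$. We have $c\ge1$ for all $n\le n_0$, and hence $u_{n_0+1}>u_{n_0}>0$. At $n=n_0$ we also have $\cA\asymp E^{-1}$ and $\cB_n-\cB_{n+1}\asymp\cB_n\asymp E$. Thus $\{\cB,u\}_{n_0}\asymp Eu_{n_0+1}$, while $E^2\{u,\cA\}_{n_0}=O(Eu_{n_0+1})$.
\end{proof}

\subsection{Determination of $C(x)$}

By Stirling's formula there is a constant $L>0$ with $a_1\cdots a_n\sim L(a\nu^pe^{-p})^\nu$, and the ratio of the two sides has an expansion in $1/\nu$. Put
\[
\kappa=\int_0^{s_0}\arccosh c_0\,ds,\qquad \kappa_1=\int_0^{s_0}\frac{ds}{s\sqrt{c_0^2-1}},
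\]
\begin{equation}\label{W0}
W_0(x)=\frac{L^2}{2\pi}\,x^{2\tau-1}\exp\Bigl(-2\kappa\Bigl(\frac x{2a}\Bigr)^{1/p}+2\beta_1\kappa_1\Bigr).
\end{equation}
As in \cite{VG,DIW}, we find $C(x)$ by multiplying ratios of consecutive polynomials. Here we keep all orders.

\begin{prop}\label{prop-W}
There are constants $\gamma_j,\gamma_j',\gamma_j''$ such that
\begin{equation}\label{Wexp}
\log\frac{C(x)^{-2}}{W_0(x)}\sim\sum_{j\ge1}\bigl(\gamma_jh^j+(\gamma_j'+\gamma_j''\log x)x^{-j}\bigr).
\end{equation}
If $a_n^2$ and $b_n$ are polynomials in $n$, then all $\gamma_j''$ vanish.
\end{prop}

\begin{proof}
Regard $R_n=u_{n+1}/(A_nxu_n)$ as a function of $v=1/(A_nx)$. With $\omega_n=A_n/A_{n-1}$,
\[
R_0(v)=1-B_0v,\qquad R_n(v)=1-B_nv-\frac{\omega_nv^2}{R_{n-1}(\omega_nv)} .
\]
The $B_n$ are bounded, and $\omega_n<1$ for large $n$. So on a small disc all $R_n$ are analytic with $|R_n-1|\le\frac12$, and for large $n$ the map $R_{n-1}\mapsto R_n$ contracts the supremum norm by a factor $\frac14$. The equation has a formal solution in powers of $1/\nu$ with analytic coefficients. By the contraction, it is a uniform asymptotic expansion of $R_n$. Since $2v/s^p$ has an expansion in $1/\nu$, we get
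\[
\log R_n\sim\sum_{j\ge0}f_j(s^p)\nu^{-j},\qquad f_j(0)=0,
\]
uniformly for $s^p$ in a small complex disc, with analytic $f_j$.

Fix $K$, take $M>(2K+2)/p$, and split off the first $M$ Taylor terms in $1/x$. They are $\ell_{n,m}x^{-m}$, where $\nu^{-mp}\ell_{n,m}$ has an expansion in $1/\nu$. Summing $\ell_{l,m}$ over $l<n$ gives a constant, powers $\nu^{mp+1-i}$ with $i\ge0$, and, only if $mp$ is an integer, a multiple of $\log\nu=\log s-\log h$. The rest of $\log R_n$ is $\sum_{j<K}h^jg_j(s)+O(h^K)$, where the $g_j$ are of class $C^{K+1}$ and vanish with these derivatives at $s=0$. We sum it by the Euler--Maclaurin formula. Locally uniformly for small $s>0$, this gives
\[
\sum_{l<n}\log R_l=\sum_{j=-1}^{K-2}\Sigma_j(s)h^j+\sum_{m=1}^M(e_m+e_m'\log x)x^{-m}+O(h^{K-1}).
\]
The $\Sigma_j$ are continuous, and $\Sigma_{-1},\Sigma_0\to0$ as $s\to0$. For polynomial coefficients, $\ell_{n,m}$ is eventually a polynomial in $n$, and so $e_m'=0$.

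Up to factors $1+O(h)$ with complete expansions, we now have
\begin{align*}
u_n&=\frac{d_nx^n}{a_1\cdots a_n}\prod_{l<n}R_l\approx\frac{x^{1/2-\tau}s^{p/2}}{\sqrt2\,L}\,(2e^ps^{-p})^{s/h}\prod_{l<n}R_l,\\
\cA&\approx\frac{(c_0^2-1)^{-1/4}}{2\sqrt\pi\,E}\exp\Bigl(\beta_1\int_s^{s_0}\frac{dt}{t\sqrt{c_0(t)^2-1}}\Bigr).
\end{align*}
Their quotient is $C(x)(1+O(h^\infty))$, and $C(x)$ does not depend on $n$. So in the logarithm of the quotient the coefficients of $h^{-1},h^0,h,\dots$ are successively seen to be independent of $s$. Letting $s\to0$ in the first two yields \eqref{W0}.
\end{proof}

Fix a positive continuous function $W$ such that $\log(W/W_0)$ has the expansion \eqref{Wexp}. The three propositions give our first theorem.

\begin{thm}\label{thm-airy}
Assume \eqref{hyp} and $-1<\beta\le1$. Then $W\sim W_0$ at $+\infty$, and for every $K$
\begin{equation}\label{airy}
W(x)^{1/2}d_n\hP_n(x)=\Ai(h^{-2/3}\zeta)\sum_{j<K}\tilde A_jh^{j-\frac16}+\Ai'(h^{-2/3}\zeta)\sum_{j<K}\tilde B_jh^{j+\frac16}+O\bigl(h^{K-\frac16}E^{-1}\bigr),
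\end{equation}
uniformly for $t=x/\nu^p$ in compact subsets of $(0,\infty)$.
\end{thm}

\begin{rmk}
Since $s=(2a/t)^{1/p}$ and $h=s/\nu$, this is an expansion in $1/\nu$ with Airy argument $\nu^{2/3}U(t)$, where $U=s^{-2/3}\zeta$. For the four families, \eqref{Wexp} contains only powers of $h$, which can be absorbed in the series. This recovers the Airy-type theorems of \cite{DIW}.
\end{rmk}

Expanding $\zeta$ and $\varrho$ at $s_0$ gives the behavior near the largest zero.

\begin{cor}\label{cor-edge}
Let $t_n=2a(1+\beta)\nu^p$ and $\ell=(2p(1+\beta))^{1/3}$. For $x=t_n(1+\sigma n^{-2/3})$, uniformly for bounded $\sigma$,
\[
W(x)^{1/2}\hP_n(x)=(a\ell)^{-1/2}\,n^{\frac16-\frac p2}\bigl[\Ai(\ell\sigma/p)+O(n^{-1/3})\bigr].
\]
\end{cor}

\section{Oscillatory and Bessel-type asymptotics}

From now on we are in Case I, II or III, and $x\to+\infty$. By Theorem \ref{thm-airy} and \eqref{caso}, there is an exact solution $F=F(x)$ of \eqref{std} which equals $\cB+i\cA+O(h^\infty)$ at two consecutive indices near $s=2s_0$ and satisfies
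\begin{equation}\label{F}
W(x)^{1/2}u_n=\im F_n\quad\text{for all }n,\qquad \{\bar F,F\}=2i/\pi+O(h^\infty).
\end{equation}
In Case III we put
\[
q=\frac p2-1,\qquad r=\frac{\nu^{-q}}{q\sqrt a},\qquad y=r\sqrt x,
\]
and fix $\alpha'$ with $\re\alpha<\alpha'<1$. Formulas involving $\alpha$ are understood by continuity at $\alpha=0$.

\subsection{Difference equation method}

Let $Z$ be the range $s\ge2s_0$, restricted in Case III by $y\ge R_0$ with $R_0$ a large constant. On $Z$ put
\[
\theta=\arccos c,\qquad k=\pi-\theta,\qquad \eta=1/(\nu k).
\]
In the three cases, $k^2$ is comparable to $1$, to $x\nu^{-p}+\nu^{-1}$ and to $x\nu^{-p}$, respectively. Thus $\eta=O(\nu^{-1/2})$ in Cases I and II, and $\eta\asymp1/y$ in Case III. Write $f=\cO(m)$ if $\partial_\nu^jf=O(m\nu^{-j})$ for every $j\geq0$, uniformly in $x$. Then $k=\cO(k)$ and $\sin\theta\asymp k$. We call a function $\rho(\nu)$ a \emph{$K$-quotient} if
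\[
\rho=e^{i\theta}+\cO(1/\nu),\qquad \mathcal E(\rho):=\rho(\nu)+\frac1{\rho(\nu-1)}-2c=\cO(k^2\eta^{K+1}).
\]
Bounded shifts of the endpoints of $\nu$-intervals are harmless and will be ignored.

\begin{lem}\label{lem-wkb}
For every $K\ge1$ there is a $K$-quotient on $Z$. Every $K$-quotient $\rho$ on a subinterval of $Z$ satisfies
\begin{equation}\label{quot}
F_{n+1}/F_n=\rho+O(k\ep_K)
\end{equation}
there, where $\ep_K=h^{K/2}$ in Cases I and II, and $\ep_K=y^{-K}$ in Case III.
\end{lem}

\begin{proof}
If $\rho=e^{i\theta}+\cO(1/\nu)$ and $\delta=\cO(k\eta^j)$ with $j\ge1$, then
\[
\mathcal E(\rho+\delta)-\mathcal E(\rho)=(1-e^{-2i\theta})\delta+\cO(k^2\eta^{j+1}).
\]
Since $\mathcal E(e^{i\theta})=\cO(k^2\eta)$, subtracting $\mathcal E(\rho)/(1-e^{-2i\theta})$ from $\rho$ repeatedly produces a $K$-quotient. The same identity shows inductively that two $K$-quotients differ by $O(k\eta^{K+1})$. So it suffices to prove \eqref{quot} for the one just constructed.

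Let $\psi_{n+1}=\rho\psi_n$, and express $(F_n,F_{n+1})$ in terms of $\psi$ and $\bar\psi$. Since $|\{\bar\psi,\psi\}_n|\asymp k|\psi_n|^2$, one step changes the coefficient vector by the relative amount $O(|\mathcal E(\rho)|/k)=O(\eta^K/\nu)$. These amounts sum to $O(\ep_K)$. Near $s=2s_0$ the quotient of consecutive values of $\cB+i\cA$ is itself a $K$-quotient. Hence the relative coefficient of $\bar\psi$ is initially $O(h^{K+1})$, and it remains $O(\ep_K)$.
\end{proof}

In Case III let $k_0=\arccos(1-s^{-p})$ and, with $\mathrm B$ the Beta function,
\begin{equation}\label{Theta}
\chi=\frac1h\int_s^\infty k_0,\qquad
\Theta(x)=\mathrm B\Bigl(\frac12-\frac1p,\frac12\Bigr)\Bigl(\frac x{4a}\Bigr)^{1/p}-\pi\tau .
\end{equation}
For $s\ge 2s_0$ we have $\chi\asymp y$ and $\chi=y(1+O(s^{-p}))$.

\begin{prop}
In Case III, uniformly on $Z$,
\begin{equation}\label{wkb}
(-1)^nF_n=(\pi\sin k_0)^{-1/2}e^{i(\chi-\Theta+\pi/4)}\bigl(1+O(1/y)\bigr).
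\end{equation}
\end{prop}

\begin{proof}
The function $\psi=(\sin\theta)^{-1/2}\exp(i\int^\nu\theta)$ has the quotient $e^{i\theta}-\theta'/(2\sin\theta)+\cO(\nu^{-2})$, which is a $1$-quotient. By the preceding proof, $F_n$ is a constant multiple of $\psi(1+O(1/y))$. Since $c-c_0=O(\nu^{-2})$, we have $k-k_0=O(\eta/\nu)$, so $\theta$ may be replaced by $\pi-k_0$ with the same error. The constant is fixed by
\[
\cB+i\cA=(\pi\sin k_0)^{-1/2}\exp\Bigl(\frac ih\int_{s_0}^s(\pi-k_0)+\frac{i\pi}4\Bigr)(1+O(h))
\]
near $s=2s_0$. Finally, $\pi s_0+\int_{s_0}^\infty k_0=\int_0^\pi(1-\cos k)^{-1/p}dk$, which gives $h^{-1}\int_{s_0}^s(\pi-k_0)=\pi n-\Theta+\chi$.
\end{proof}

\subsection{Determination of the boundary value of $F$}

A \emph{solution at $z$} is a sequence satisfying \eqref{std} with $x=z$ for $n\ge1$. By indeterminacy, all solutions satisfy $\sum A_n|f_n|^2<\infty$. If $e$ is a solution at $0$ and $f$ is a solution at $z$, then
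\begin{equation}\label{CD}
\{e,f\}_n-\{e,f\}_{n-1}=zA_ne_nf_n ,
\end{equation}
so the limit $\{e,f\}_\infty$ exists. The \emph{boundary value} $f^\infty$ is the solution at $0$ such that $\{e,f^\infty\}=\{e,f\}_\infty$ for all $e$. The Pl\"ucker identity gives $\{f^\infty,g^\infty\}=\{f,g\}$ for solutions $f,g$ at the same $z$. In particular, $f\mapsto f^\infty$ is bijective.

For the rest of this section we are in Case III. By the Birkhoff--Adams theorem \cite{WL}, there are solutions at $0$ of the form $(-1)^n\sqrt\nu\,r^{\pm\alpha}(1+\cdots)$. The dots denote asymptotic series in $\nu^{-j}$ and $\nu^{-j}\log\nu$ with $j\ge1$. For $\alpha=0$ the second solution is $(-1)^n\sqrt\nu(\log r+\cdots)$. By linearity, this assigns a solution $e[V]$ to each solution $V$ of Euler's equation $(r\partial_r)^2V=\alpha^2V$, and we may take $e[\bar V]=\overline{e[V]}$. Letting $n\to\infty$ shows that $\{e[V_1],e[V_2]\}=qr(V_1V_2'-V_1'V_2)$.

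The principal part of the modified Bessel function $K_\alpha$ at the origin is
\[
K^0(y)=\tfrac12\Gamma(\alpha)(y/2)^{-\alpha}+\tfrac12\Gamma(-\alpha)(y/2)^{\alpha}.
\]
Put $N=\pi^{-1}\sqrt{2/q}$ and $e_\lambda=Ne[K^0(\lambda r)]$. Then $\overline{e_\lambda}=e_{\bar\lambda}$ and
\begin{equation}\label{ee}
\{e_{\lambda},e_{\lambda'}\}=\frac2\pi\,\frac{\sinh(\alpha(\log\lambda-\log\lambda'))}{\sin\pi\alpha}.
\end{equation}
We write $e^\pm(z)$ for $e_\lambda$ with $\lambda=e^{\pm i\pi/2}\sqrt z$. Thus $\{e^+,e^-\}=2i/\pi$.

\begin{thm}\label{thm-bessel}
In Case III, as $x\to+\infty$, uniformly for all $n$ with $s\ge2s_0$,
\begin{equation}\label{bessel}
(-1)^nW(x)^{1/2}d_n\hP_n(x)=\frac1\pi\Bigl(\frac{2\chi}{\sin k_0}\Bigr)^{1/2}\im\Bigl[e^{-i\Theta(x)}K_\alpha(-i\chi)\bigl(1+o(1)\bigr)\Bigr].
\end{equation}
The same formula without $\im$ holds for $(-1)^nF_n$. Moreover,
\begin{equation}\label{Finf}
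F^\infty=e^{-i\Theta(x)}\bigl[(1+o(1))e^-(x)+o(1)e^+(x)\bigr].
\end{equation}
\end{thm}

\begin{proof}
Let $f$ be the solution at $x$ with $f^\infty=e^-(x)$, and fix $R$. For $0<y\le R$, both $|K^0(iy)|$ and $|K_\alpha(iy)|$ are comparable to $y^{-\re\alpha}$, or to $1+|\log y|$ if $\alpha=0$. Also $\nu$ is at least a positive power of $x$ there. Hence
\[
e_n^\pm(x)=(-1)^nN\sqrt\nu\,K^0(\pm iy)(1+o(1))
\]
uniformly. With $g_n^\pm=\{e^\pm,f\}_n$ we have
\[
f_n=\frac\pi{2i}(g_n^+e_n^--g_n^-e_n^+),\qquad g_{n-1}^\pm-g_n^\pm=-xA_ne_n^\pm f_n .
\]
Since $x\nu A_n\sim qy_n(y_{n-1}-y_n)$, this is a perturbed Euler scheme for
\[
\frac{dg^\pm}{dy}=-\frac2{\pi^2}\,yK^0(\pm iy)V,\qquad V=\frac\pi{2i}\bigl(g^+K^0(-iy)-g^-K^0(iy)\bigr),
\]
with $(g^+,g^-)=(2i/\pi,0)$ at $y=0$. This system is Bessel's equation after variation of constants, and its solution has $V=K_\alpha(-iy)$.

The coefficients are $O(y^{1-2\alpha'})$, which is integrable. By Gronwall's inequality, the $g_n^\pm$ are bounded, and they vary by $O(\delta^{2-2\alpha'})$ on $y\le\delta$. On $[\delta,R]$ the mesh tends to zero and the scheme converges. Hence
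\[
f_n=(-1)^nN\sqrt\nu\,K_\alpha(-iy)(1+o(1))\qquad\text{uniformly for }y\le R .
\]

Write $f=C_1F+C_2\bar F$. On $R-\pi\le y\le R$, the last formula and \eqref{wkb} give
\[
C_1+C_2\bar F_n/F_n=e^{i\Theta}+O(1/R)+o(1).
\]
The ratio $\bar F_n/F_n$ takes two nearly opposite values in this range. As $R$ is arbitrary, $C_1-e^{i\Theta}\to0$ and $C_2\to0$, which proves \eqref{Finf}. It also proves the formula for $F_n$ when $y$ is bounded, because then $\chi\sim y$ and $\chi/\sin k_0\sim\nu/q$. For large $y$ the formula follows from \eqref{wkb}.
\end{proof}

\section{Weight functions}

\subsection{Construction of the weights}

For a solution $e$ at $0$, put $\cJ(e)=\{e,\bar e\}/(2i)$.

\begin{lem}\label{lem-weight}
Let $e(z)$ be a solution at $0$ which depends analytically on $z$ in $\im z>0$, has $\cJ(e(z))>0$ there, and is continuous up to $\mathbb R$. Suppose that $\{e(x),u(x)\}_\infty\ne0$ on $\mathbb R$; this is automatic where $\cJ(e(x))>0$. Then
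\begin{equation}\label{w}
w(x)=\frac{\cJ(e(x))}{\pi\,|\{e(x),u(x)\}_\infty|^2}
\end{equation}
is a weight. If $e(x)$ is proportional to $(\bar F+\gamma F)^\infty$, then
\begin{equation}\label{ratio}
\frac{w(x)}{W(x)}=\frac{1-|\gamma|^2}{|1+\gamma|^2}\bigl(1+O(h^\infty)\bigr).
\end{equation}
\end{lem}

\begin{proof}
Let $P=(d_n\hP_n(0))$ and $Q=(d_n\widehat Q_n(0))$. Then $\{P,Q\}=1$, and \eqref{CD} gives $\{P,u\}_\infty=\mathsf D$ and $\{Q,u\}_\infty=\mathsf B$. Write $e=\varphi_1P-\varphi_2Q$, so that $\cJ(e)=\im(\bar\varphi_1\varphi_2)$. Theorem \ref{nev} applies to $\varphi_2/\varphi_1$. The resulting Stieltjes transform is continuous up to $\mathbb R$, and Stieltjes inversion gives \eqref{w}. Formula \eqref{ratio} follows from \eqref{F}.
\end{proof}

In Case III we use two consequences of \eqref{ee}. First, for $\phi=\arg z\in[0,\pi]$,
\begin{equation}\label{flux}
\pi\cJ\bigl(e^+(z)+\gamma e^-(z)\bigr)=(1-|\gamma|^2)\frac{\sin\alpha(\pi-\phi)}{\sin\pi\alpha}+2(\cos\pi\alpha+\re\gamma)\frac{\sin\alpha\phi}{\sin\pi\alpha}.
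\end{equation}
The two fractions are comparable to $\pi-\phi$ and to $\phi$. Second, for fixed $T$ the matrix expressing $e^\pm(x+iT)$ in terms of $e^\pm(x)$ is a power series in $1/x$ whose constant term is the identity.

To construct a weight which agrees with $W$ to all orders, we refine \eqref{Finf}. This refinement is used only in Theorem \ref{thm-all}.

\begin{lem}\label{lem-poly}
In Case III, define $\gamma(x)$ by requiring $\bar F^\infty$ to be proportional to $e^+(x+i)+\gamma(x)e^-(x+i)$. Then $\gamma$ has an asymptotic expansion in terms $x^{\mu_j}\log^{l_j}x$, with $0>\re\mu_j\to-\infty$.
\end{lem}

\begin{proof}
Let $M=x^{1/(2q)}$, so that $1/\nu$ is a constant multiple of $y^{1/q}/M$. Substitute $(-1)^n\sqrt\nu\,V(y)$ in \eqref{std}. Taylor's formula gives the formal equation
\[
\cL_0V+\sum_{j\ge1}M^{-j}y^{j/q}\cL_jV=0,\qquad \cL_0=(y\partial_y)^2+y^2-\alpha^2 ,
\]
where $\cL_j$ is a polynomial in $y\partial_y$ of degree at most $j+2$ plus a multiple of $y^2$. We solve it by $\sum M^{-j}V_j$ with $V_0=K_\alpha(iy)$. Each step is an equation $\cL_0V_j=G$, which is solved by a constant multiple of
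\[
K_\alpha(iy)\int_1^yK_\alpha(-it)G(t)\frac{dt}t+K_\alpha(-iy)\int_y^\infty K_\alpha(it)G(t)\frac{dt}t .
\]
The last integral is oscillatory and is defined by integration by parts. By induction, $e^{iy}V_j=\cO(y^{\Lambda j-1/2})$ for $y\ge1$, where $\Lambda=3+1/q$. At the regular singular point $y=0$, each $V_j$ has a differentiable expansion in terms $y^\mu\log^ly$ with $\re\mu\ge-\re\alpha$.

Fix $\ep>0$ with $x^{\Lambda\ep}\le M^{1/2}$. Given $K$, let $H=K/(1-\alpha')$, and consider
\[
f_n=(-1)^nN\sqrt\nu\sum_{j<J}M^{-j}V_j(y),\qquad x^{-H}\le y\le x^\ep .
\]
If $J$ is large, $f$ satisfies \eqref{std} up to any prescribed power of $1/x$. The number of indices and the size of $F_n$ in this range are bounded by powers of $x$ that do not depend on $J$. So variation of constants gives an exact solution $f^*$ which differs from $f$ by any prescribed power of $1/x$.

On $\frac12x^\ep\le y\le x^\ep$ we have $k=qy/\nu+\cO(1/\nu)$. Therefore the quotient of consecutive values of $\bar f$ is a $K$-quotient there. By Lemma \ref{lem-wkb}, $f^*$ is a multiple of $\bar F+O(x^{-\ep K})F$. Comparison with Theorem \ref{thm-bessel} on $1\le y\le2$ shows that the multiple is $e^{-i\Theta}(1+o(1))$.

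Let $\nu_*$ be the real number at which $y=2x^{-H}$; it is a constant times a power of $x$. By \eqref{CD}, for $\nu=\nu_*+O(1)$,
\[
\{e^\pm(x),f^*\}_\infty=\{e^\pm(x),f^*\}_n+O(y^{2-2\alpha'})=\{e^\pm(x),f\}_n+O(x^{-K}).
\]
After smooth interpolation of $(-1)^ne_n^\pm$, the last bracket is a function of real $\nu$ which is $\cO(\nu y^{-2})$. By Lagrange interpolation at sufficiently many neighbouring indices, it may be evaluated at $\nu_*$ with error $O(x^{-K})$. Inserting the expansions of $e^\pm$ and $V_j$ then gives a finite sum of terms $x^\mu\log^lx$, up to $O(x^{-K})$.

The two coefficients of $(f^*)^\infty$ in the basis $e^\pm(x+i)$ thus have this form. By \eqref{Finf} they tend to $1$ and $0$, so their nonconstant terms have $\re\mu<0$. Their quotient is $\gamma(x)+O(x^{-\ep K})$, and $K$ is arbitrary.
\end{proof}

\begin{thm}\label{thm-all}
In Cases I and II, and in Case III with $\alpha^2<1/4$, there is a positive continuous weight $w$ with $w=W(1+O(h^\infty))$ at $+\infty$. Hence \eqref{airy} holds for every $K$ with $w$ in place of $W$.
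\end{thm}

\begin{proof}
In Cases I and II, the Birkhoff--Adams theorem gives a solution $e$ at $0$ with $e_{n+1}/e_n=e^{-i\theta}+o(k)$, where $\theta$ and $k$ are taken at $x=0$. It has $\cJ(e)>0$. For fixed $x$, the angles $\theta$ at $x$ and at $0$ differ by $o(k)$ as $n\to\infty$. So Lemma \ref{lem-wkb} gives
\[
\Bigl|\frac{\{e,\bar F\}_\infty}{\{\bar e,\bar F\}_\infty}\Bigr|
=\lim_{n\to\infty}\Bigl|\frac{\bar F_{n+1}/\bar F_n-e_{n+1}/e_n}{\bar F_{n+1}/\bar F_n-\bar e_{n+1}/\bar e_n}\Bigr|=O(h^\infty).
\]
We apply Lemma \ref{lem-weight} to the constant function $e(z)=e$.

In Case III put $\hat z=z+i$, and rewrite the expansion of Lemma \ref{lem-poly} as $\sum\gamma_j\hat z^{\mu_j}\log^{l_j}\hat z$. As in the Borel--Ritt theorem, let
\[
\tilde\gamma(z)=\sum_j\gamma_j\hat z^{\mu_j}(\log\hat z)^{l_j}\bigl(1-\exp(-\delta_j\hat z^{1/4})\bigr),\qquad \im z\ge0 .
\]
If the $\delta_j>0$ are small enough, the series converges uniformly, $\sup|\tilde\gamma|<\min(1,\cos\pi\alpha)$, and $\tilde\gamma(x)-\gamma(x)=O(h^\infty)$. Here $\cos\pi\alpha>0$ because $\alpha^2<1/4$. By \eqref{flux}, Lemma \ref{lem-weight} applies to $e(z)=e^+(\hat z)+\tilde\gamma(z)e^-(\hat z)$, and \eqref{ratio} completes the proof.
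\end{proof}

\begin{prop}\label{prop-half}
In Case III with $0<\alpha<1$, there is a weight supported on a half-line $[x_1,\infty)$ such that
\[
\frac{w(x)}{W(x)}=\frac{\sin^2\pi\alpha}{1-2\cos\pi\alpha\cos2\Theta(x)+\cos^2\pi\alpha}+o(1).
\]
For the rates \eqref{BLV}--\eqref{CF2} one can take $x_1=0$.
\end{prop}

\begin{proof}
Let $e^1=e[r^{-\alpha}]$ and $e^2=e[r^\alpha]$, so that $\{e^1,e^2\}=2q\alpha>0$. Choose $n_1$ with $(-1)^ne_n^2>0$ for $n\ge n_1$. There is an $x_1$ such that, for all $x\le x_1$, the inequalities $(-1)^nu_n>0$ and $\{e^2,u\}_n<0$ hold at $n=n_1$; we take $x_1\le0$. By \eqref{CD} and induction they persist, and $\{e^2,u\}_n$ is nonincreasing in $n$. Hence $\mathsf m(x)=\{e^1,u\}_\infty/\{e^2,u\}_\infty$ is finite on $(-\infty,x_1]$. It is decreasing there, by the Christoffel--Darboux identity $\mathsf B'\mathsf D-\mathsf B\mathsf D'=\sum\hP_n^2$.

Take $C_0>-\mathsf m(x_1)$ and $C_\alpha=-4^{-\alpha}\Gamma(-\alpha)/\Gamma(\alpha)>0$. Lemma \ref{lem-weight} applies to
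\[
e(z)=e^1+\bigl(C_0+C_\alpha(x_1-z)^\alpha\bigr)e^2 ,
\]
and the weight vanishes for $x\le x_1$. The function $K^0(iy)-\cos(\pi\alpha)K^0(-iy)$ is a multiple of $y^{-\alpha}+C_\alpha e^{-i\pi\alpha}y^\alpha$. So $e(x)$ is proportional to $e^+(x)-(\cos\pi\alpha+o(1))e^-(x)$, and the formula follows from \eqref{Finf} and \eqref{ratio}.

For \eqref{BLV}--\eqref{CF2} we have $(-1)^nu_n(0)\ge d_n\prod_{l\le n}(\lambda_{l-1}/\mu_l)^{1/2}\asymp\nu^{1/2+q\alpha}$. Hence $e_n^2$ is a positive multiple of $u_n(0)\sum_{l\ge n}|u_l(0)u_{l+1}(0)|^{-1}$, and the argument works with $n_1=0$ and $x_1=0$.
\end{proof}

\subsection{The obstruction}

We can now decide which periodic modulations of $W$ occur as weights in Case III. By a \emph{profile} we mean a positive $2\pi$-periodic function $\Pi$ of class $C^1$ with mean $1$. Put
\[
\widehat\Pi=\frac1{2\pi}\int_0^{2\pi}\Pi(t)\cos t\,dt .
\]
The conjecture corresponds to $\Pi\equiv1$, for which $\widehat\Pi=0$. We need a Plancherel formula, whose proof is the standard Mellin transform argument for Bessel transforms; compare \cite{Roo}.

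\begin{lem}\label{lem-mellin}
Let $g\in C_c^\infty(0,\infty)$ be real with $\int g^2=1$. Put $\cK(\lambda)=\int_0^\infty g(r)\sqrt r\,K_\alpha(\lambda r)\,dr$ and
\[
I_0=\frac2{\pi^2}\int_0^\infty\cK(\lambda)^2\lambda\,d\lambda,\qquad
I_1=\frac2{\pi^2}\int_0^\infty|\cK(-i\lambda)|^2\lambda\,d\lambda .
\]
Then $I_0>0$ and
\[
I_1+I_0\cos\pi\alpha=1,\qquad \frac2{\pi^2}\int_0^\infty\cK(-i\lambda)^2\lambda\,d\lambda=-I_0 .
\]
Moreover, $g$ can be chosen so that $I_1$ is arbitrarily close to $1/(1+\cos\pi\alpha)$.
\end{lem}

\begin{proof}
In $\re\lambda\ge0$ the function $\cK$ is $O(|\lambda|^{-\alpha'})$ at $0$ and decreases rapidly at infinity. So paths of integration may be rotated, which gives the second identity. With $\tilde g(t)=\int g(r)r^{-1/2-it}dr$ we have
\[
\int_0^\infty\cK(\lambda)\lambda^{it}d\lambda=2^{it-1}\,\Gamma\Bigl(\frac{1+it+\alpha}2\Bigr)\Gamma\Bigl(\frac{1+it-\alpha}2\Bigr)\tilde g(t).
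\]
By the reflection formula, the factor in front of $\tilde g$ has squared modulus $\pi^2/(2\cosh\pi t+2\cos\pi\alpha)$. Replacing $\cK(\lambda)$ by $\cK(-i\lambda)$ multiplies this by $e^{-\pi t}$. Since $|\tilde g|$ is even, Parseval's formula gives
\[
I_0=\frac1{2\pi}\int_{\mathbb R}\frac{|\tilde g|^2\,dt}{\cosh\pi t+\cos\pi\alpha},\qquad
I_1=\frac1{2\pi}\int_{\mathbb R}\frac{|\tilde g|^2\cosh\pi t\,dt}{\cosh\pi t+\cos\pi\alpha},
\]
and $\int|\tilde g|^2=2\pi$. For the last assertion take $g(r)=\sqrt{\delta/r}\,g_0(\delta\log r)$ and let $\delta\to0$, which concentrates $\tilde g$ at $t=0$.
\end{proof}

\begin{thm}\label{thm-profile}
Assume Case III, and let $\Pi$ be a profile.
\begin{itemize}
\item[(a)] There is a weight with
\begin{equation}\label{profile}
w(x)=W(x)\bigl[\Pi(2\Theta(x))+o(1)\bigr],\qquad x\to+\infty,
\end{equation}
if and only if $\widehat\Pi\le\cos\pi\alpha$.
\item[(b)] If such a weight vanishes near $-\infty$, then $\widehat\Pi=\cos\pi\alpha$.
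\item[(c)] If $1/2<\alpha<1$, the supremum over all weights of $\operatorname*{ess\,liminf}_{x\to+\infty}w(x)/W(x)$ equals $1+\cos\pi\alpha$.
\end{itemize}
\end{thm}

\begin{proof}
\emph{Sufficiency in (a).} Let $H$ be analytic in the unit disc and continuous on its closure, with $\re H(e^{it})=\Pi(t)$ and $H(0)=1$. Put
\[
\gamma(S)=\frac{1-H(S)}{S(1+H(S))}.
\]
Then $\sup|\gamma|<1$ and $\re\gamma(0)=-\widehat\Pi$. By Schwarz's lemma, $\cos\pi\alpha+\re\gamma(S)\ge-2|S|$. For $\im z\ge0$ let
\[
\hat z=z+iT,\qquad S=e^{2i\Theta(\hat z)},\qquad e(z)=e^+(\hat z)+\gamma(S)e^-(\hat z).
\]
With $\phi=\arg\hat z$, we have $|S|\le\exp(-\delta|\hat z|^{1/p}\phi)$ for some $\delta>0$. If $\phi\le\pi/2$, then $\phi|S|=O(T^{-1/p})$. If $\phi\ge\pi/2$, then $|S|$ is exponentially small in $|\hat z|^{1/p}$, while $\pi-\phi\ge T/|\hat z|$. So $\phi|S|/(\pi-\phi)$ is uniformly small for large $T$, and \eqref{flux} gives $\cJ(e(z))>0$.

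Since $\Theta(x+iT)-\Theta(x)\to0$, formulas \eqref{Finf} and \eqref{ratio} give, now with $S=e^{2i\Theta(x)}$,
\[
\frac wW=\re\frac{1-S\gamma(S)}{1+S\gamma(S)}+o(1)=\Pi(2\Theta)+o(1).
\]

\emph{Necessity in (a).} We test orthonormality on polynomials concentrated in the Bessel region. Take $g$ as in Lemma \ref{lem-mellin}, let $X\to\infty$, and put
\[
\rho_n=\sqrt X\,r_n,\qquad g_n=(-1)^ng(\rho_n)(q\rho_n/\nu)^{1/2},\qquad G_X=\sum_ng_n\hP_n .
\]
This is a finite sum over indices with $\nu^{p-2}\asymp X$. As $\rho_n-\rho_{n+1}\sim q\rho_n/\nu$, every weight satisfies
\begin{equation}\label{norm}
\int_{\mathbb R} G_X^2\,w\,dx=\sum_ng_n^2\longrightarrow1 .
\end{equation}
On the other hand, Theorem \ref{thm-bessel} turns $G_X$ into a Riemann sum. For $x=X\lambda^2$, locally uniformly in $\lambda>0$,
\[
\sqrt{XW(x)}\,G_X(x)=\frac{\sqrt2}\pi\im\bigl[e^{-i\Theta(x)}\cK(-i\lambda)\bigr]+o(1).
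\]
We square this, using $2(\im v)^2=|v|^2-\re v^2$, and average over the rapidly increasing phase $\Theta(X\lambda^2)$ by the Riemann--Lebesgue lemma. Lemma \ref{lem-mellin} then gives
\begin{equation}\label{sumrule}
\lim_{\delta\to0}\lim_{X\to\infty}\int_{\delta X}^{X/\delta}G_X^2\,W\,\Pi(2\Theta)\,dx
=I_1+\widehat\Pi I_0=1-(\cos\pi\alpha-\widehat\Pi)I_0 .
\end{equation}
If \eqref{profile} holds, then \eqref{norm} shows that this is at most $1$. Hence $\widehat\Pi\le\cos\pi\alpha$.

\emph{Proof of (b).} We show that the range in \eqref{sumrule} carries all of \eqref{norm} in the limit. On a fixed compact set, $G_X\to0$ uniformly by the Cauchy--Schwarz inequality, because $\sum\hP_n^2$ converges locally uniformly. For a large fixed $x_0$ and $x_0\le x\le\delta X$, Theorem \ref{thm-bessel} gives $XWG_X^2=O(\lambda^{-2\alpha'})$. So this range contributes $O(\delta^{1-\alpha'})$.

Finally, with $v_n=d_ng_n$, the coefficient of $\hP_n$ in $xG_X$ is $d_n(v_{n+1}+v_{n-1}+B_nv_n)$. It is $O(\nu^{p-5/2})$, since $B_n=2+O(\nu^{-2})$ and $(-1)^nv_n=\cO(\nu^{(p-1)/2})$. Hence $\int x^2G_X^2w\,dx=O(X^2)$, and the range $x\ge X/\delta$ contributes $O(\delta^2)$. Thus \eqref{sumrule} equals $1$.

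\emph{Proof of (c).} Suppose that $w\ge C W$ almost everywhere near $+\infty$. Then \eqref{norm} and \eqref{sumrule} with $\Pi\equiv1$ give $CI_1\le1$ for every $g$, and so $C\le1+\cos\pi\alpha$. Conversely, let $0<C<1+\cos\pi\alpha$, and take $\Pi=C+(1-C)\Pi_0$ with a profile $\Pi_0$ concentrated near $t=\pi$. Then $\widehat\Pi$ is close to $C-1<\cos\pi\alpha$, and (a) applies.
\end{proof}

\section{Remarks on the Moment Problem}

The conjecture does not prescribe the function $\hat c$ in \eqref{conj}. We first show that neither this function nor the exponent can be chosen freely. Let $x_n(\sigma)=t_n(1+\sigma n^{-2/3})$.

\begin{prop}\label{prop-equiv}
Let $w$ be a weight. Suppose that, for some real $\delta$, the functions $n^{\frac p2-\frac16-\delta}(w^{1/2}\hP_n)(x_n(\sigma))$ converge uniformly for bounded $\sigma$ to a limit which is not almost everywhere zero. Then $\delta=0$, and $w/W\to1$ at $+\infty$ outside a null set.
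\end{prop}

\begin{proof}
By Corollary \ref{cor-edge}, $n^{-2\delta}(w/W)(x_n(\sigma))$ converges to a function $g(\sigma)$, locally in measure on $\mathbb R$ and uniformly on $[0,1]$. Fix a real $t$ and let $n'=n+\lfloor tn^{1/3}\rfloor$. Then $x_{n'}(\sigma)=x_n(\sigma')$, where $\sigma'$ is affine in $\sigma$ and tends to $\sigma+pt$. Hence $g(\sigma)=g(\sigma+pt)$ almost everywhere, and $g$ is almost everywhere a positive constant. The intervals $x_n([0,1])$ cover a half-line, so $w/W\sim Cx^{2\delta/p}$ outside a null set, with $C>0$.

By \eqref{rec}, the moments of $x/d_n^2$ under $\hP_n^2w\,dx$ tend to those of the arcsine law on $[2\beta-2,2\beta+2]$. So these measures converge weakly to that law. By Theorem \ref{thm-airy} and the Riemann--Lebesgue lemma, $\hP_n^2W\,dx$ has the same limit on compact subintervals of $(0,2\beta+2)$. This forces $\delta=0$ and $C=1$.
\end{proof}

\begin{thm}\label{thm-conj}
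Let the moment problem be indeterminate, with coefficients \eqref{hyp} and $\beta>-1$.
\begin{itemize}
\item[(a)] There is always a weight with $w\asymp W$ at $+\infty$. For it, $m=1/p$ and $w^{1/2}\hP_n\asymp n^{\frac16-\frac1{2m}}$ on $0\le\sigma\le1$.
\item[(b)] A weight satisfying \eqref{conj}, with $\hat c$ not almost everywhere zero, exists if and only if we are in Case I, in Case II, or in Case III with $\alpha^2\le1/4$. One can then take $\hat c(\sigma)=(a\ell)^{-1/2}\Ai(\ell\sigma/p)$.
\item[(c)] A weight as in (b) which vanishes near $-\infty$ exists if and only if we are in Case III with $\alpha=1/2$.
\end{itemize}
\end{thm}

\begin{proof}
Part (a) follows from Theorem \ref{thm-all}, Proposition \ref{prop-half} and Corollary \ref{cor-edge}. By Proposition \ref{prop-equiv} and Corollary \ref{cor-edge}, parts (b) and (c) ask for a weight with $w\sim W$. Existence is given by Theorem \ref{thm-all} and, for $\alpha=1/2$, by Proposition \ref{prop-half}. In Case III, necessity is Theorem \ref{thm-profile} with $\Pi\equiv1$.

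In Cases I and II no weight vanishes near $-\infty$. Indeed, take $G=\sum(-1)^nv_n\hP_n/d_n$, where $v_n=g(n/M)$ and $0\ne g\in C_c^\infty(0,\infty)$ is real. As $M\to\infty$, we have $\int G^2w\to0$, whereas $\int xG^2w=\sum\bigl[(v_{n+1}-v_n)^2+(B_n-2)v_n^2\bigr]$ stays below a negative constant.
\end{proof}

\begin{cor}\label{cor-bd}
Let the birth and death rates be polynomials of degree $p\ge3$ with $\lambda_n/\mu_n=1+\delta/n+O(n^{-2})$. The Hamburger moment problem is indeterminate when $|\delta-1|<p-2$. In this range, \eqref{conj} holds for some weight if and only if $|\delta-1|\le(p-2)/2$.
\end{cor}

\begin{proof}
The sequence $(-1)^nd_n\prod_{l\le n}(\lambda_{l-1}/\mu_l)^{1/2}$ is a solution at $0$, and its modulus is $\nu^{\delta/2}$ times a series in $1/\nu$. Substituting it in \eqref{std} gives $\beta=1$, $\beta_1=0$ and $1+8\beta_2=(\delta-1)^2$. Thus $\alpha=|\delta-1|/(p-2)$.
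\end{proof}

For the four families of \cite{DIW}, the product $(a_1\cdots a_n)^2$ is a quotient of Gamma functions, and \eqref{W0} gives the following table. Here $\rho_2=\sqrt2\int_0^1(1-t^4)^{-1/2}dt$, $\rho_3=\frac{2^{1/3}}3\mathrm B(\frac13,\frac12)$ and $\rho_4=2^{-3/2}\mathrm B(\frac14,\frac12)$.

\begin{center}
\renewcommand{\arraystretch}{2.1}
\begin{tabular}{l|c|c|l}
Polynomials & $\alpha$ & $W_0(x)$ & Weight with $w\sim W_0$\\ \hline
Chen--Ismail & Case I & $e^{-\rho_2x^{1/2}}$ & exists on $\mathbb R$ \cite{CI}\\
Berg--Letessier--Valent & $1/2$ & $x^{-1/2}e^{-\rho_4x^{1/4}}$ & exists on $[0,\infty)$\\
Conrad--Flajolet I & $1/3$ & $\dfrac{x^{(2\mathsf c-1)/3}e^{-\rho_3x^{1/3}}}{\Gamma(\mathsf c+1)\Gamma(\mathsf c+2)}$ & exists on $\mathbb R$, but on no half-line\\
Conrad--Flajolet II & $2/3$ & $\dfrac{x^{(2\mathsf c-2)/3}e^{-\rho_3x^{1/3}}}{\Gamma(\mathsf c+1)^2}$ & does not exist
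\end{tabular}
\end{center}

Every weight of the Conrad--Flajolet polynomials II has $\liminf w/W_0\le\frac12$. Proposition \ref{prop-half} gives a weight on $[0,\infty)$ with $w/W_0=3/(5+4\cos2\Theta)+o(1)$, so the hypothesis of the conjecture is met for this family. For the three birth and death families, Corollary \ref{cor-edge} agrees with the constants in \cite{DIW}. For the Chen--Ismail polynomials our constant is twice the one printed in Theorem 2.1 of the arXiv version, and agrees with Proposition 2.4 there.

\begin{rmk}
The weights $w_\gamma=\gamma/(\pi(\gamma^2\mathsf B^2+\mathsf D^2))$, $\gamma>0$, are singled out in \cite[Section 6]{DIW}. For them even the exponent in \eqref{conj} fails when $0<\alpha<1$. They come from the constant solution $e=P-i\gamma Q=C_+e^+(x)+C_-e^-(x)$. Here $x^{-\alpha/2}C_\pm$ have nonzero limits and $|C_+|^2-|C_-|^2=\pi\gamma$. By \eqref{Finf},
\[
\frac{w_\gamma}W=\frac{\pi\gamma}{|C_+Y+C_-\bar Y|^2},\qquad Y=\pi W^{1/2}\{e^+(x),u(x)\}_\infty=e^{-i\Theta}(1+o(1)).
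\]
Since $Y$ is continuous, the maximum of $w_\gamma/W$ over a period of $e^{i\Theta}$ is comparable to $(|C_+|-|C_-|)^{-2}\asymp x^\alpha$. Therefore $\max_{0\le\sigma\le1}w_\gamma^{1/2}\hP_n\asymp n^{\frac16-\frac p2+\frac{\alpha p}2}$.
\end{rmk}

\begin{rmk}
At the threshold $\alpha=1/2$ we have proved only $w\sim W$, and we do not know whether agreement to all orders is always possible there. The Bessel-type formula \eqref{bessel} gives the leading term only, and only as $x\to+\infty$.
\end{rmk}

\end{document}
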